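\documentclass[a4paper,10pt]{amsart}

\usepackage{amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\crit}{\operatorname{Crit}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cl}[1]{\overline{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of local transversality with symmetries]{A short proof of transversality for local Morse homology with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hein, Hryniewicz and Macarini showed that a $\Z_k$-invariant function and metric can be made Morse-Smale near an isolated critical point by an invariant $C^2$-small perturbation. We give a short proof, which works for every finite group and leaves the metric unchanged. One adds to the function a small multiple of $\sum_{g} r\sqrt{r^2+|z-gz|^2}$. This forces transversality in the directions normal to all isotropy strata at once, and Sard's theorem handles the tangent directions. The same formula produces invariant Morse-Smale pairs on closed manifolds.
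\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

This note gives a short and self-contained proof of the transversality theorem of Hein, Hryniewicz and Macarini~\cite[Theorem~1.5]{HHM}. That theorem lets a finite cyclic group act on the local Morse chain complex of an isolated critical point, and it underlies their construction of local contact homology from discrete action functionals.

The difficulty comes from trajectories with non-trivial isotropy. A generic invariant perturbation gives transversality inside each isotropy stratum, but it gives no control in the normal directions. On closed manifolds these directions can obstruct transversality for all $C^2$-small perturbations~\cite[Section~1.2.7]{HHM}.

The proof in~\cite{HHM} first reduces to a totally degenerate critical point by an equivariant Gromoll-Meyer splitting lemma. It then makes the normal Hessian definite at the critical points of one stratum after another, by induction over the divisors of the order of the group. The $C^2$-norm is controlled by regularized distance functions built from Whitney cubes, and each step of the induction uses Fredholm theory on a Hilbert manifold of paths.

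Morse functions with definite normal Hessians go back to Mayer~\cite{Mayer}. Bao and Lawson~\cite{BL} proved that such functions are Morse-Smale for generic invariant metrics on closed manifolds with a finite group action, and Bao, Huq and Ning~\cite{BHN} treated compact Lie groups. These two papers also proceed inductively. Their perturbations change the signature of the Hessian and are not $C^2$-small, so they do not give the local theorem.

Here the induction and the distance functions are replaced by one formula. On an orthogonal representation of a finite group $G$ put
\begin{equation}\label{eq_h}
h_r(z)=\sum_{g\in G} r\sqrt{r^2+|z-gz|^2}, \qquad r>0.
\end{equation}
As $r\to0$ these convex functions tend to zero in $C^1$ and stay bounded in $C^2$, while their Hessians are at least $2$ in the directions normal to every stratum, at \emph{every} point of the stratum. Because the last bound holds along whole trajectories, adding a small multiple of $h_r$ makes a fixed quadratic form strictly monotone on covectors normal to the strata. This yields normal transversality with no splitting lemma. Besides basic ODE theory, the only tools are the theorems of Sard and Baire and the stable manifold theorem.

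The formula~\eqref{eq_h} and this use of it appear to be new; the remaining ideas are not. Controlling the sign of the normal Hessian is the strategy of~\cite{HHM}, and of~\cite{Mayer,BL} in the global case. Lemma~\ref{lem_param} is a form of Abraham's density theorem~\cite{AR}. Lemmas~\ref{lem_Morse} and~\ref{lem_Smale} are variants of results of Wasserman~\cite{Wasserman}, Smale~\cite{Smale} and Field~\cite{Field}, and the second is proved by an adjoint argument familiar from Floer theory~\cite{FHS}. Monotone quadratic forms are a classical device for linear differential equations~\cite{Coppel}. Everything needed is proved below.

\medskip

\noindent {\it Organization of the paper.} Section~\ref{sec_prelim} treats the directions tangent to the strata and reduces the Morse-Smale property to one inequality. Sections~\ref{sec_local} and~\ref{sec_global} verify this inequality in the local and global cases.

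\subsection{Main results}

Manifolds are second countable and have no boundary, and all data are smooth. For a function $F$ on a Riemannian manifold $(M,\theta)$, a \emph{trajectory} is an orbit of the possibly incomplete flow $\phi^t$ of $-\nabla^\theta F$. For a critical point $x$, the sets $W^s(x)$ and $W^u(x)$ consist of the points whose trajectories converge to $x$ as $t\to+\infty$ and as $t\to-\infty$, respectively. If $x$ is non-degenerate then, by the stable manifold theorem, they are embedded submanifolds tangent at $x$ to the positive and negative eigenspaces of the Hessian.

\begin{definition}[{\cite[Definition~1.3]{HHM}}]\label{def_MS}
We call $(F,\theta)$ \emph{Morse-Smale on $M$} when the following hold.
\begin{itemize}
\item[(i)] Every critical point of $F$ is non-degenerate.
\item[(ii)] $W^u(x)$ and $W^s(y)$ are transverse for any two critical points $x,y$.
\item[(iii)] There are compact sets $K_0\subset K_1\subset M$, with $\crit(F)\subset\inte K_0$, such that along every trajectory segment joining $K_0$ and $M\setminus\inte K_1$ the value of $F$ changes by more than the largest difference between two critical values.
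\end{itemize}
On an open subset of $M$ the definition is applied to the restrictions of $F$ and $\theta$.
\end{definition}

\begin{theorem}\label{thm_local}
Let a finite group $G$ act on a manifold $M$, preserving a function $f$, a metric $\theta$ and a point $p$. Let $U$ be a relatively compact open neighborhood of $p$ such that $\crit(f)\cap\cl U=\{p\}$. Then every $C^2$-neighborhood of $f$ contains an invariant function $f'$ such that $(f',\theta)$ is Morse-Smale on $U$ and $f'-f$ has compact support in $U$.
\end{theorem}

Taking $G=\Z_k$ and $\theta'=\theta$ gives~\cite[Theorem~1.5]{HHM}. A few more lines prove the following statement, which contains~\cite[Theorem~1.6]{HHM}. If the metric is also allowed to vary, it is known from~\cite{BHN}.

\begin{theorem}\label{thm_global}
Let a finite group act by isometries on a closed Riemannian manifold $(M,\theta)$. Then every $C^1$-neighborhood of an invariant function $f$ contains an invariant function $f'$ such that $(f',\theta)$ is Morse-Smale on $M$.
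\end{theorem}

\section{Preliminaries on transversality}\label{sec_prelim}

\subsection{Finite group actions and invariant functions}

In this section a finite group $G$ acts by isometries on $(M,\theta)$, the function $F$ is invariant, and $K\subset M$ is a compact invariant set. We write $G_z$ for the isotropy group of $z$ and $M^H$ for the fixed set of a subgroup $H$. The exponential map linearizes the action of $G_z$ near $z$. Hence $M^H$ is a submanifold, and the \emph{stratum} $M_H=\{z : G_z=H\}$ is open in it. The tangent space at $z$ of the stratum through $z$, and its orthogonal complement, are
\[
E_z=(T_zM)^{G_z}, \qquad E_z^\perp=\Big\{v\in T_zM : \sum_{g\in G_z}gv=0\Big\}.
\]
A covector at $z$ is \emph{conormal} if it vanishes on $E_z$. The flow $\phi^t$ commutes with $G$, so it preserves the strata. Thus the \emph{lifted flow} $\eta\mapsto\eta\circ(d\phi^t)^{-1}$ on $T^*M$ takes conormal covectors to conormal covectors.

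Let $\E(K)$ be the separable Fr\'echet space of invariant functions supported in $K$, with the $C^\infty$-topology.

\begin{lemma}\label{lem_span}
If $z\in\inte K$ and $v\in E_z$, then $\nabla^\theta w(z)=v$ for some $w\in\E(K)$.
\end{lemma}

\begin{proof}
Take a function $w_0$ supported in $K$, vanishing near the other points of the orbit of $z$, with $\nabla^\theta w_0(z)=v/|G_z|$. Put $w=\sum_{g\in G}w_0\circ g$.
\end{proof}

\subsection{Transversality along the strata}

We use Sard's theorem in the following form. Here a map is smooth if it is continuous and its iterated directional derivatives exist and are jointly continuous.

\begin{lemma}\label{lem_param}
Let $\E$ be a separable Fr\'echet space, $Y$ and $P$ finite-dimensional manifolds, and $Z\subset P$ a submanifold. Let $\Phi$ be a smooth map from an open subset of $\E\times Y$ to $P$ which is transverse to $Z$. Then $\Phi(\alpha,\cdot)$ is transverse to $Z$ for all $\alpha$ in a residual subset of $\E$.
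\end{lemma}

\begin{proof}
Fix $(\alpha_0,a_0)\in\Phi^{-1}(Z)$, and write $Z$ near $\Phi(\alpha_0,a_0)$ as the zero set of a submersion $\pi$. There is a finite-dimensional subspace $\E_0\subset\E$ such that $d(\pi\circ\Phi)$ restricted to $\E_0\times TY$ is onto at $(\alpha_0,a_0)$, hence on an open neighborhood $\mathcal W\times Y_0$ of this point. Let $C\subset Y_0$ be a compact neighborhood of $a_0$, and let $\mathcal B$ be the set of $\alpha\in\mathcal W$ for which $\Phi(\alpha,\cdot)$ fails to be transverse to $Z$ at some point of $C$. It is closed in $\mathcal W$.

For each $\alpha$, the zeros of $\pi\circ\Phi$ in $(\mathcal W\cap(\alpha+\E_0))\times Y_0$ form a finite-dimensional manifold, and the points of $\mathcal B\cap(\alpha+\E_0)$ are critical values of its projection to $\alpha+\E_0$. By Sard's theorem $\mathcal B$ has no interior, so it is nowhere dense. Since $\E\times Y$ is second countable, countably many of the sets $\mathcal W\times\inte C$ cover $\Phi^{-1}(Z)$. Discard the corresponding sets $\mathcal B$.
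\end{proof}

By Baire's theorem, a residual set contains arbitrarily small elements.

\begin{lemma}\label{lem_Morse}
There are arbitrarily small $\alpha\in\E(K)$ such that, at every critical point $x\in\inte K$ of $F+\alpha$, the Hessian is non-degenerate on $E_x$.
\end{lemma}

\begin{proof}
For each subgroup $H$ let $Y=M_H\cap\inte K$. By Lemma~\ref{lem_span}, the map $(\alpha,z)\mapsto\nabla^\theta(F+\alpha)(z)\in TY$ is transverse to the zero section. Apply Lemma~\ref{lem_param}.
\end{proof}

\begin{lemma}\label{lem_Smale}
Suppose that $F$ is Morse and $\crit(F)\subset\inte K$. Then there are arbitrarily small $\alpha\in\E(K)$ such that $F+\alpha$ is Morse and its flow satisfies
\begin{equation}\label{eq_tangent}
E_z\subset T_zW^u(x)+T_zW^s(y)
\end{equation}
for all critical points $x,y$ and all $z\in W^u(x)\cap W^s(y)$.
\end{lemma}

\begin{proof}
The critical set is finite. Let $O$ be the union of open balls of a common radius around the critical points, so small that their closures are disjoint and lie in $\inte K$. Put $K'=K\setminus O$. We let $\alpha$ vary in an open neighborhood of $0$ in $\E(K')$ on which $F_\alpha=F+\alpha$ has no critical point in $K'$. Then $F_\alpha$ is Morse. Denote its flow by $\phi_\alpha^t$. The unstable and stable manifolds $W^u_\loc$, $W^s_\loc$ of $F_\alpha|_O=F|_O$ do not depend on $\alpha$.

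For $x=y$ there is nothing to prove. Fix critical points $x\neq y$ and a subgroup $H$, and consider
\[
\Phi(\alpha,a,T)=\phi^T_\alpha(a)\in M^H, \qquad a\in W^u_\loc(x)\cap M_H,\quad T>0,
\]
on the open set where it is defined. We claim that $\Phi$ is a submersion at each point $(\alpha,a,T)$ which it sends to $Z=W^s_\loc(y)\cap M^H$.

Let $\gamma(t)=\phi^t_\alpha(a)$, and let $\xi\in T^*_{\gamma(T)}M^H$ annihilate the image of $d\Phi$. Put $\xi_t=\xi\circ d\phi_\alpha^{T-t}$, a linear form on $E_{\gamma(t)}$. Varying $T$ shows that $\xi(\dot\gamma(T))=0$, hence $\xi_t(\nabla^\theta F_\alpha)=0$ for all $t$. Varying $\alpha$ gives, by variation of constants,
\[
\int_0^T\xi_t(\nabla^\theta w)\,dt=0 \qquad\text{for all } w\in\E(K').
\]
We may replace $w$ by $(\kappa\circ F_\alpha)\,w$ for any $\kappa\in C^\infty(\R)$. The term containing $\kappa'$ is a multiple of $\nabla^\theta F_\alpha$ and drops out, leaving
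\[
\int_0^T\kappa\big(F_\alpha(\gamma(t))\big)\,\xi_t(\nabla^\theta w)\,dt=0.
\]
Since $F_\alpha\circ\gamma$ has negative derivative, the first factor is an arbitrary smooth function of $t$. So $\xi_t(\nabla^\theta w)=0$ for all $t$ and $w$. On its way from the ball around $x$ to the ball around $y$, the curve $\gamma$ meets $\inte K'$. At such a time Lemma~\ref{lem_span} gives $\xi_t=0$. Thus $\xi=0$, and the claim follows.

By Lemma~\ref{lem_param} there are arbitrarily small $\alpha$ for which $\Phi(\alpha,\cdot,\cdot)$ is transverse to $Z$ for all of the finitely many triples $(x,y,H)$. A trajectory from $x$ to $y$ lies in some $M_H$, and contains a point $z=\Phi(\alpha,a,T)\in Z$. As $\Phi(\alpha,\cdot,\cdot)$ takes values in $W^u(x)$ and $Z\subset W^s(y)$, we obtain~\eqref{eq_tangent} at $z$. The flow carries it to the rest of the trajectory.
\end{proof}

\subsection{A transversality criterion}

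\begin{lemma}\label{lem_decay}
Let $y$ be a non-degenerate critical point, $z\in W^s(y)$, and let $\eta\in T_z^*M$ vanish on $T_zW^s(y)$. Then the orbit of $\eta$ under the lifted flow tends to $0\in T_y^*M$ as $t\to+\infty$. The same holds for $W^u(y)$ and $t\to-\infty$.
\end{lemma}

\begin{proof}
Choose coordinates $(a,b)$ around $y$ in which $W^s(y)=\{b=0\}$. Then the flow satisfies $\dot b=Q(a,b)\,b$, where the matrix $Q(y)$ has positive eigenvalues. For large $t$ the orbit of $\eta$ has the form $\langle\xi(t),db\rangle$ with $\dot\xi=-Q(\phi^t(z))^T\xi$. The coefficient matrix converges to $-Q(y)^T$, so $\xi$ decays exponentially. For the last assertion replace $F$ by $-F$.
\end{proof}

Given a function $q:T^*M\to\R$ which is a quadratic form on each fiber, let $\dot q_F$ denote its derivative along the lifted flow of $F$. It is again quadratic on fibers, and it depends linearly on the $2$-jet of $F$.

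\begin{proposition}[Transversality criterion]\label{prop_criterion}
Suppose that $\crit(F)\subset\inte K$ and that, for some $q$ as above and some $c>0$,
\begin{equation}\label{eq_monotone}
\dot q_F(\eta)\geq c\,|\eta|^2 \qquad\text{for every conormal covector } \eta.
\end{equation}
Then there are arbitrarily small $\alpha\in\E(K)$ such that $(F+\alpha,\theta)$ satisfies {\rm (i)} and {\rm (ii)} of Definition~\ref{def_MS}.
\end{proposition}

\begin{proof}
Adding a small element of $\E(K)$ to $F$ preserves both hypotheses, with a smaller $c$. So we may assume that the Hessian of $F$ is non-degenerate on $E_x$ at every critical point $x$, by Lemma~\ref{lem_Morse}. The Hessian is $G_x$-invariant, so it splits along $E_x\oplus E_x^\perp$, and any vector $v$ in its kernel lies in $E_x^\perp$. The covector $\theta(v,\cdot)$ is then conormal and is a rest point of the lifted flow, so $v=0$ by~\eqref{eq_monotone}. Hence $F$ is Morse, and by Lemma~\ref{lem_Smale} we may also assume~\eqref{eq_tangent}.

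Let $z\in W^u(x)\cap W^s(y)$, and suppose that $\eta\neq0$ vanishes on $T_zW^u(x)+T_zW^s(y)$. By~\eqref{eq_tangent} it is conormal, so $q$ increases strictly along its lifted orbit. But by Lemma~\ref{lem_decay}, $q$ tends to $0$ at both ends of this orbit. This contradiction proves~(ii).
\end{proof}

\section{Local invariant Morse-Smale pairs for finite group actions}\label{sec_local}

We now prove Theorem~\ref{thm_local}. In this section $\nabla$, $D^2$, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ are Euclidean.

\subsection{An invariant convex function}

Let $G$ act orthogonally on a Euclidean space $V$, so that $E_z=V^{G_z}$.

\begin{lemma}\label{lem_h}
The function $h_r$ in~\eqref{eq_h} is invariant, and for all $z\in V$:
\begin{itemize}
\item[(a)] $|h_r(z)|\leq|G|\,r(r+2|z|)$ and $|\nabla h_r(z)|\leq2|G|\,r$;
\item[(b)] $0\leq D^2h_r(z)\leq4|G|\,I$;
\item[(c)] $\langle D^2h_r(z)v,v\rangle\geq2|v|^2$ for all $v\in E_z^\perp$.
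\end{itemize}
\end{lemma}

\begin{proof}
Invariance holds because $|az-gaz|=|z-a^{-1}gaz|$ for $a\in G$. The function $\psi(w)=r\sqrt{r^2+|w|^2}$ satisfies $|\nabla\psi|\leq r$ and
\[
D^2\psi(w)=\frac{r}{\sqrt{r^2+|w|^2}}\Big(I-\frac{ww^T}{r^2+|w|^2}\Big).
\]
So $0\leq D^2\psi\leq I$ and $D^2\psi(0)=I$. Since $h_r(z)=\sum_g\psi(z-gz)$, we get (a) and
\[
\langle D^2h_r(z)v,v\rangle=\sum_{g\in G}\big\langle D^2\psi(z-gz)(v-gv),\,v-gv\big\rangle,
\]
which gives (b). For (c), discard the non-negative terms with $g\notin G_z$. What remains is $\sum_{g\in G_z}|v-gv|^2$, and this equals $2|G_z||v|^2$ because $\sum_{g\in G_z}gv=0$.
\end{proof}

\subsection{Localization}

Let $f,\theta,p,U$ be as in Theorem~\ref{thm_local}, and let $V=T_pM$ with the inner product $\theta_p$. Write $B_\rho$ for the open ball of radius $\rho$ around $0\in V$. For a small $R>0$, the exponential map identifies $B_{2R}$ equivariantly with a neighborhood of $p$ in $U$. In these coordinates the action is orthogonal, and $\theta_z=\langle\Theta(z)\cdot,\cdot\rangle$ with $\Theta(0)=I$.

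\begin{lemma}\label{lem_local}
Let $0<2\rho\leq R$. There is a $C^1$-open neighborhood $\mathcal N_\rho$ of $f$ such that every $F\in\mathcal N_\rho$ satisfies {\rm (iii)} on $U$ with $K_0=\cl B_\rho$ and $K_1=\cl B_{2\rho}$. Moreover, all trajectories of $F|_U$ connecting critical points lie in $B_{2\rho}$.
\end{lemma}

\begin{proof}
There is $c>0$ such that $|\nabla^\theta F|_\theta\geq c$ on the compact set $\cl U\setminus B_\rho$ whenever $F$ is $C^1$-close to $f$. A trajectory segment joining $\cl B_\rho$ and $U\setminus B_{2\rho}$ has $\theta$-length at least $\rho$ outside $B_\rho$, so $F$ changes by at least $c\rho$ along it. As $F\to f$ in $C^1$, the critical points of $F$ in $\cl U$ tend to $p$, so their values eventually differ by less than $c\rho/2$. This proves (iii). A connecting trajectory starts in $B_\rho$, and $F$ drops by less than $c\rho$ along it, so it cannot leave $B_{2\rho}$.
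\end{proof}

\subsection{Proof of Theorem~\ref{thm_local}}

Let $\mathcal N$ be a $C^2$-open neighborhood of $f$. Fix a radial cutoff function $\beta$ with compact support in $B_{2R}$ and equal to $1$ on $B_R$. Put
\[
f_r=f+\epsilon\,\beta h_r, \qquad 0<r\leq1.
\]
By Lemma~\ref{lem_h}, the functions $\beta h_r$ are bounded in $C^2$ and tend to $0$ in $C^1$ as $r\to0$. We choose $\epsilon$ first, then a radius $\rho$ within which the errors are smaller than $\epsilon$, and finally $r$, which confines the connecting trajectories to $B_{2\rho}$.

\subsubsection*{Choice of $\epsilon$}

Let $A=D^2f(0)$ and write $V=V_+\oplus V_-$, where $V_+$ and $V_-$ are spanned by the eigenvectors of $A$ with non-negative and with negative eigenvalues, respectively. Choose $\lambda>0$ with $A\leq-\lambda I$ on $V_-$. Fix $\epsilon>0$ such that
\[
(4|G|+2)\,\epsilon\leq\lambda \qquad\text{and}\qquad f_r\in\mathcal N \ \text{ for all } r\in(0,1].
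\]
Let $J$ be $\pm I$ on $V_\pm$. Since $A$ commutes with $G$, so does $J$. Hence the components $v_\pm\in V_\pm$ of a vector $v\in E_z^\perp$ also lie in $E_z^\perp$. For such $v$, the symmetric operator $S_r(z)=A+\epsilon D^2h_r(z)$ satisfies, by (c) and (b) of Lemma~\ref{lem_h},
\begin{equation}\label{eq_S}
\begin{aligned}
\langle S_r(z)v,Jv\rangle&=\langle S_r(z)v_+,v_+\rangle-\langle S_r(z)v_-,v_-\rangle\\
&\geq2\epsilon|v_+|^2+(\lambda-4|G|\epsilon)|v_-|^2\ \geq\ 2\epsilon|v|^2.
\end{aligned}
\end{equation}

\subsubsection*{Choice of $\rho$}

The derivative of the vector field $\nabla^\theta f_r=\Theta^{-1}\nabla f_r$ is
\[
L_r=\Theta^{-1}D^2f_r+(D\Theta^{-1})\nabla f_r .
\]
On $B_R$ the quantities $\Theta^{-1}-I$, $D^2f-A$ and $\nabla f$ are $O(|z|)$, while $\nabla h_r=O(r)$ and $D^2h_r=O(1)$. So there is $C$, independent of $z$ and $r$, such that
\[
\|L_r(z)-S_r(z)\|\leq C(|z|+r) \qquad\text{for } z\in B_R.
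\]
Fix $\rho\in(0,1]$ with $2\rho\leq R$ and $3C\rho\leq\epsilon$. Then $\|L_r-S_r\|\leq\epsilon$ on $B_{2\rho}$ for all $r\leq\rho$.

Identify covectors with vectors by the Euclidean product. The conormal covectors at $z$ become the elements of $E_z^\perp$, and the lifted flow of $f_r$ is given by $\dot\eta=L_r(z)^T\eta$. Take $q(\eta)=\langle J\eta,\eta\rangle$. For $r\leq\rho$, $z\in B_{2\rho}$ and $\eta\in E_z^\perp$, inequality~\eqref{eq_S} gives
\[
\dot q_{f_r}(\eta)=2\langle L_r(z)^T\eta,J\eta\rangle\geq2\langle S_r(z)\eta,J\eta\rangle-2\epsilon|\eta|^2\geq2\epsilon|\eta|^2 .
\]
Thus $f_r$ satisfies~\eqref{eq_monotone} on $B_{2\rho}$.

\subsubsection*{Choice of $r$}

Fix $r\leq\rho$ so small that $f_r\in\mathcal N_\rho$. Then the critical points of $f_r|_U$ lie in $B_\rho$, and Proposition~\ref{prop_criterion} applies on the manifold $B_{2\rho}$ with $K=\cl B_\rho$. It gives $\alpha\in\E(\cl B_\rho)$ such that $f'=f_r+\alpha$ belongs to $\mathcal N\cap\mathcal N_\rho$ and satisfies (i) and (ii) on $B_{2\rho}$.

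By Lemma~\ref{lem_local}, $f'$ satisfies (iii) on $U$, and all its critical points and connecting trajectories in $U$ lie in $B_{2\rho}$. Along these trajectories the stable and unstable manifolds have the same tangent spaces whether they are taken in $B_{2\rho}$ or in $U$. So (i) and (ii) hold on $U$ as well. \qed

\section{Global invariant Morse-Smale pairs for finite group actions}\label{sec_global}

\begin{proof}[Proof of Theorem~\ref{thm_global}]
Take an embedding $\iota_0:M\to\R^n$. Then $\iota(z)=(\iota_0(g^{-1}z))_{g\in G}$ embeds $M$ equivariantly in $V=\bigoplus_{g\in G}\R^n$, where $G$ permutes the summands. In particular $d\iota$ maps $E_z^\perp$ into $E_{\iota(z)}^\perp$. Choose $m>0$ with $|d\iota(v)|^2\geq m|v|_\theta^2$ on $TM$, and let $\Hess$ denote the Riemannian Hessian. For $v\in E_z^\perp$ and all sufficiently small $r$, uniformly in $z$, parts (c) and (a) of Lemma~\ref{lem_h} give
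\[
\Hess(h_r\circ\iota)(v,v)=\langle D^2h_r\,d\iota(v),d\iota(v)\rangle+\langle\nabla h_r,\Hess\iota\,(v,v)\rangle\geq m|v|_\theta^2 .
\]
Fix $\Lambda>0$ with $\Hess f+\Lambda m\,\theta\geq\theta$, and put $F=f+\Lambda\,h_r\circ\iota$. Then $F\to f$ in $C^1$ as $r\to0$. For $q(\eta)=|\eta|_\theta^2$ and a conormal covector $\eta=\theta(v,\cdot)$ we have
\[
\dot q_F(\eta)=2\Hess F(v,v)\geq2|\eta|_\theta^2 .
\]
Proposition~\ref{prop_criterion} with $K=M$ now gives (i) and (ii) after an arbitrarily small invariant perturbation of $F$. Condition (iii) holds with $K_0=K_1=M$.
\end{proof}

\end{document}
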